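\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fF}{\mathfrak{F}}
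\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fW}{\mathfrak{W}_{\infty}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\title{Dimension-free Stein factors for the Wishart distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how smooth a test function $h$ must be for the solution $f_h$ of the Stein equation of the Wishart law $\cW_d(\alpha,\Sigma)$ to have a bounded $m$-th derivative. The known estimate requires $md$ derivatives of $h$ and $\alpha>3d-3$. We prove that $m$ derivatives suffice for every $\alpha>d-1$, with a constant that depends only on $m$ and the condition number of $\Sigma$, and not on $d$ or $\alpha$. One more derivative can be saved at the price of (i) a weight, (ii) a logarithm, or (iii) a H\"older condition. In contrast with the gamma case, it cannot be saved outright when $d\geq2$. The logarithm and the power of the condition number are optimal. As an application, we obtain a Wasserstein bound for the multivariate Satterthwaite approximation.
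\end{abstract}

\section{Introduction}

Stein's method \citep{s72} reduces the comparison of two probability laws to the study of an equation attached to the target law. Bounds on the derivatives of its solution, known as Stein factors, decide which test functions the method can handle, and hence which probability metrics it can reach.

For matrix-variate targets, the theory is recent. The matrix normal law was treated by \citet{GOR}, its symmetric version by \citet{GO}, and the Wishart law by \citet{BGORS}. The Gaussian Stein factors involve no loss of derivatives. The available Wishart factors involve a loss that grows with the dimension, and they cover only part of the parameter range. In this paper, we remove both restrictions and identify the exact smoothness threshold.

\subsection{Review of Stein factors for the gamma and Wishart distributions}

For the gamma law with shape $r$ and rate $\lambda$, the Stein equation is $xf''(x)+(r-\lambda x)f'(x)=h(x)-\EE[h(X)]$. \citet[Theorem~2.6]{Luk} showed that its solution satisfies
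\begin{equation}\label{luk}
\|f^{(m)}\|_\infty\leq\frac{1}{m\lambda}\|h^{(m)}\|_\infty,\qquad m\geq1.
\end{equation}
\citet[Theorem~2.19]{Gaunt} saved one derivative:
\begin{equation}\label{gaunt}
\|f^{(m)}\|_\infty\leq\Big\{\frac{\sqrt{2\pi}+e^{-1}}{\sqrt{r+m-1}}+\frac{2}{r+m-1}\Big\}\|h^{(m-1)}\|_\infty .
\end{equation}
For $m\geq2$, \citet{GPR} obtained a bound of order $r^{-1}$ in terms of $h^{(m-1)}$ and $h^{(m-2)}$.

Now let $\fW\sim\cW_d(\alpha,\Sigma)$ with $\alpha>d-1$. The Wishart Stein equation of \citet{BGORS} is
\begin{equation}\label{stein}
\cA f(W):=2\tr\{(\alpha\Sigma-W)\nabla f(W)\}+4\tr\{W\nabla\Sigma\nabla f(W)\}=h(W)-\EE[h(\fW)].
\end{equation}
The operator $\cA$ generates the Wishart semigroup $(\cP_t)_{t\geq0}$, and the generator approach \citep{Barbour} leads to
\begin{equation}\label{fh}
f_h(W):=-\int_0^\infty\{\cP_th(W)-\EE[h(\fW)]\}\,\rd t.
\end{equation}
Write $\cM_m(g)$ for the supremum of the norm of the $m$-th derivative of $g$. For $\alpha>3d-3$ and $h\in C_b^{md}$, Theorems~3.5 and~3.6 of \citet{BGORS} state that $f_h$ solves \eqref{stein} and that
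\begin{equation}\label{old}
\cM_m(f_h)\leq\frac1{2m}\,\cM_m^{\mathcal D,\Sigma}(h).
\end{equation}
The seminorm on the right involves derivatives of $h$ up to order $md$. Their Remark~3.4 bounds it by $\{d\cdot d!\,(1+2\sqrt d\,\|\Sigma\|_2)^{d-1}\}^m\max_{1\leq k\leq md}\cM_k(h)$. These authors pose the range $\alpha>d-1$ as an open problem and ask for an analog of \eqref{gaunt} with $m(d-1)$ derivatives. They also anticipate that the smoothness hypothesis cannot be weakened by much.

Related estimates exist outside Stein's method. \citet{AA} showed, for $\alpha\geq d-1$, that the Wishart semigroup preserves the class of $C^\infty$ functions with polynomially growing derivatives. On the orthant, where the model operator is a sum of one-dimensional operators, semigroup and Schauder estimates are well developed \citep{ABBP,EM}.

\subsection{Summary of our contributions}

Let $\rho$ be the condition number of $\Sigma$. Our main result, Theorem~\ref{thm:factors}, gives
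\begin{equation}\label{new}
\cM_m(f_h)\leq\frac{K_m}{2m}\,\rho^{m/2}\,\cM_m(h)\qquad\text{for all }d\geq1,\ \alpha>d-1,\ m\geq1,
\end{equation}
where $K_m$ depends only on $m$. Thus \eqref{luk} extends to the Wishart law, with no loss of derivatives and no dependence on the dimension. Proposition~\ref{prop:explicit} gives explicit constants for $\alpha>d-1+m$.

The same theorem gives three substitutes for \eqref{gaunt}. Theorem~\ref{thm:optimal} shows that a substitute is necessary: for all $d\geq2$, $\alpha>d-1$ and $m\geq1$, there is $h\in C_b^{m-1}$ with $\cM_m(f_h)=\infty$. So $m-1+\beta$ derivatives of $h$ suffice for every $\beta>0$, while $m-1$ do not. A similar endpoint failure, one order higher, is known for the multivariate normal Stein equation \citep{Raic,GMS}.

Like \citet{BGORS}, we transfer derivatives by comparing Laplace transforms. A derivative in the noncentrality parameter multiplies the transform by an entry of $TR$, where $R=(I_d+2T)^{-1}$. They clear the denominator of $R$, which creates an operator of order $d$. We instead regard $R$ as a statistical parameter and construct one complex random matrix $\fG$ that estimates all polynomials of $R$ of a given degree without bias. Each derivative in a direction $U$ then becomes a single derivative of $h$ in the random direction $(U\fG+\fG U)/2$. A martingale argument bounds this direction independently of $d$.

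The construction starts by writing the noncentral Wishart law as a mixture of rotated Riesz laws \citep[for which see][]{FK,HL}. The zonal polynomial formulas behind this step are classical, and were applied to the noncentral Wishart law by \citet{LM}. Covariance estimators that reweight the columns of a Cholesky factor go back to \citet{JS}. The rank-one transition used in Lemma~\ref{lem:rep}(c) is due to \citet{AA}.

\subsection{Outline of the paper}

Notation is fixed in Section~\ref{sec:def}. The main results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:app}. Section~\ref{sec:lem} constructs and bounds the estimator $\fG$. The remaining proofs are in Sections~\ref{sec:proofs} and~\ref{sec:proofsapp}.

\section{Definitions and notation}\label{sec:def}

We write $\cS^d\supset\cS_+^d\supset\cS_{++}^d$ for the real symmetric, nonnegative definite and positive definite $d\times d$ matrices. The Frobenius, spectral and nuclear norms are $\|\cdot\|_F$, $\|\cdot\|_2$ and $\|\cdot\|_*$, and $|x|$ is the Euclidean norm of a vector. For a random matrix, $\|\cdot\|_{L^p}$ is the $L^p$ norm of its Frobenius norm. We put $\etr(Y)=e^{\tr Y}$, $U\circ G=(UG+GU)/2$ and $\Pi_j=\sum_{i=j}^de_ie_i^\top$, where $e_1,\ldots,e_d$ is the standard basis.

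Test functions are real-valued and defined on $\cS_{++}^d$. The gradient is given by $Dg(W)[U]=\tr\{U\nabla g(W)\}$ for $U\in\cS^d$. Set
\[
\cM_m(g):=\sup_{W\in\cS_{++}^d}\ \sup_{\|U_1\|_F=\cdots=\|U_m\|_F=1}|D^mg(W)[U_1,\ldots,U_m]|.
\]
The condition $\cM_m(g)<\infty$ includes that $g\in C^m$ if $m\geq1$, and means that $g$ is bounded and Borel if $m=0$. It implies that $g$ and its derivatives up to order $m$ grow at most polynomially. The H\"older seminorm of $D^mg$ of exponent $\beta$, for the same norms, is $[D^mg]_\beta$. We extend $D^mg(W)$ multilinearly to complex symmetric directions. Splitting these into real and imaginary parts gives
\begin{equation}\label{complex}
|D^mg(W)[Y_1,\ldots,Y_m]|\leq2^{m/2}\cM_m(g)\prod_{\ell=1}^m\|Y_\ell\|_F.
\end{equation}

For a partition $\kappa=(\kappa_1\geq\cdots\geq\kappa_d\geq\kappa_{d+1}=0)$, let $\varphi_\kappa(Y)=\prod_j(\det Y_{[j]})^{\kappa_j-\kappa_{j+1}}$, where $Y_{[j]}$ is the leading $j\times j$ block of $Y$. The zonal polynomials satisfy $C_\kappa(I_d)>0$ and
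\begin{equation}\label{zonal}
C_\kappa(Y)=C_\kappa(I_d)\int_{O(d)}\varphi_\kappa(H^\top YH)\,\rd H,\qquad \etr(Y)=\sum_\kappa\frac{C_\kappa(Y)}{|\kappa|!},
\end{equation}
where $\rd H$ is the Haar probability measure \citep[Section~35.4]{Richards}. For $\alpha>d-1$, let $q_0$ be the density of $\cW_d(\alpha,I_d)$. The noncentral density with parameter $\Lambda\in\cS_+^d$ is
\begin{equation}\label{density}
q_\Lambda(X)=q_0(X)\etr(-\Lambda/2)\sum_\kappa\frac{C_\kappa(X^{1/2}\Lambda X^{1/2}/4)}{(\alpha/2)_\kappa\,|\kappa|!},
\end{equation}
where $(a)_\kappa=\prod_j(a-(j-1)/2)_{\kappa_j}$, so that $(\alpha/2)_\kappa>0$. Its Laplace transform at $T\in\cS_+^d$ is
\begin{equation}\label{laplace}
\widehat q_\Lambda(T)=(\det R)^{\alpha/2}\etr(-\Lambda TR),\qquad R:=(I_d+2T)^{-1},\quad TR=RT=\frac{I_d-R}2 ;
\end{equation}
see \citet[Section~10.3]{Muirhead} and \citet[Section~2]{BGORS}. We write $\partial_V$ for the derivative with respect to $\Lambda$ in the direction $V$.

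Let $\cQ g(\Lambda)=\int g(X)q_\Lambda(X)\,\rd X$ and, throughout, $s=1-e^{-2t}$. By Proposition~3.2 of \citet{BGORS}, the law $\cW_d(\alpha,\Sigma)$ is invariant for $\cP_t$, and for $t>0$,
\begin{equation}\label{semigroup}
\cP_th(W)=\cQ g(\Lambda),\qquad g(X)=h(s\Sigma^{1/2}X\Sigma^{1/2}),\qquad\Lambda=\frac{e^{-2t}}{s}\Sigma^{-1/2}W\Sigma^{-1/2}.
\end{equation}
The Riccati equations in the proof of that proposition say that $\partial_t\cP_th=\cA\cP_th$ when $h(X)=\etr(-TX)$. Finally, put
\[
\rho:=\|\Sigma\|_2\|\Sigma^{-1}\|_2,\qquad\tau:=\frac{\|\Sigma^{-1}\|_2}{\sqrt{\alpha-d+2}}.
\]

\section{Main results}\label{sec:main}

In this section, $d\geq1$, $\alpha>d-1$ and $\Sigma\in\cS_{++}^d$ are arbitrary, and $U_1,U_2,\ldots$ denote elements of $\cS^d$ of unit Frobenius norm. We begin with the semigroup.

\begin{theorem}[Derivatives of the Wishart semigroup]\label{thm:semigroup}
There are absolute constants $K_0\leq K_1\leq\cdots$ with the following property. If $m\geq0$ and $\cM_m(h)<\infty$, then, for all $t>0$, $W\in\cS_{++}^d$ and $x,y\in\R^d$,
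\begin{align}
\cM_m(\cP_th)&\leq K_m\rho^{m/2}e^{-2mt}\cM_m(h),\label{sa}\\
\cM_{m+1}(\cP_th)&\leq K_m\rho^{m/2}\tau\,\frac{e^{-2(m+1)t}}{1-e^{-2t}}\cM_m(h),\label{sb}
\end{align}
and
\begin{multline}\label{sc}
|D^{m+1}\cP_th(W)[U_1,\ldots,U_m,xy^\top+yx^\top]|\\
\leq K_m\rho^{m/2}\frac{e^{-(2m+1)t}}{\sqrt{1-e^{-2t}}}\cM_m(h)\,|W^{-1/2}x|\,|\Sigma^{-1/2}y|.
\end{multline}
\end{theorem}

\begin{theorem}[Solution of the Stein equation]\label{thm:solution}
If $h$ is Borel and grows at most polynomially, then \eqref{fh} converges absolutely. If $\cM_m(h)<\infty$ for some $m\geq0$, then $f_h\in C^{m+1}(\cS_{++}^d)$. If moreover $m\geq1$, then $f_h$ is a classical solution of \eqref{stein}.
\end{theorem}

The next theorem is our main result. Parts (ii)--(iv) are the three ways of saving a derivative.

\begin{theorem}[Stein factors]\label{thm:factors}
Let $m\geq1$.
\begin{itemize}
\item[(i)] If $\cM_m(h)<\infty$, then $\displaystyle\cM_m(f_h)\leq\frac{K_m}{2m}\rho^{m/2}\cM_m(h)$.
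\item[(ii)] If $\cM_{m-1}(h)<\infty$, then, for all $W\in\cS_{++}^d$ and $x,y\in\R^d$,
\begin{multline*}
|D^mf_h(W)[U_1,\ldots,U_{m-1},xy^\top+yx^\top]|\\
\leq\frac\pi2K_{m-1}\rho^{(m-1)/2}\cM_{m-1}(h)\,|W^{-1/2}x|\,|\Sigma^{-1/2}y|.
\end{multline*}
\item[(iii)] If $0<\cM_{m-1}(h)<\infty$ and $\cM_m(h)<\infty$, then
\[
\cM_m(f_h)\leq\frac{K_m}2\rho^{(m-1)/2}\tau\,\cM_{m-1}(h)\Big\{1+\log^+\frac{\rho^{1/2}\cM_m(h)}{\tau\cM_{m-1}(h)}\Big\}.
\]
\item[(iv)] If $0<\beta<1$, $h\in C^{m-1}$ and $[D^{m-1}h]_\beta<\infty$, then $f_h\in C^m$ and
\[
\cM_m(f_h)+[D^mf_h]_\beta\leq K\,[D^{m-1}h]_\beta,
\]
where $K$ depends only on $m$, $\beta$, $d$ and $\Sigma$.
\end{itemize}
\end{theorem}

Let $c_m(d,\alpha)$ be the least constant $c$ such that $\cM_m(f_h)\leq c\,\cM_m(h)$ for all $h$ when $\Sigma=I_d$. In this normalization, \eqref{luk} reads $c_m(1,\alpha)\leq1/(2m)$.

\begin{proposition}[Explicit constants]\label{prop:explicit}
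\leavevmode
\begin{itemize}
\item[(i)] If $k\in\N$ and $mk<\alpha-d+1$, then Theorem~\ref{thm:factors}(i) holds with $K_m$ replaced by $\{1+(d+1)/k\}^{m/2}$.
\item[(ii)] If $m=1$ and $\alpha\geq d+1$, it holds with $K_1$ replaced by $\{1+(d+1)/\alpha\}^{1/2}$.
\item[(iii)] We always have $c_m(d,\alpha)\geq1/(2m)$, and $c_1(d,\alpha)>1/2$ when $d\geq2$. For $\alpha\geq d+1$,
\[
\frac12\sqrt{1+\frac{d+1}\alpha}-\frac1{\alpha\sqrt d}\leq c_1(d,\alpha)\leq\frac12\sqrt{1+\frac{d+1}\alpha}.
\]
\end{itemize}
\end{proposition}

Luk's exact constant therefore fails for $d\geq2$ and $m=1$, but it is recovered for every $m$ as $\alpha/d\to\infty$. The last theorem shows that the other features of Theorem~\ref{thm:factors} are also unavoidable.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $d\geq2$ and $m\geq1$. There is $K=K(m,\alpha)\in(0,\infty)$ for which (i) and (ii) hold.
\begin{itemize}
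\item[(i)] Let $\Sigma=I_d$, $N\in[2,\infty]$ and $h_N(X)=X_{22}^m\int_1^Ne^{-\lambda(X_{11}+X_{22})}\,\rd\lambda$. Then
\[
\max_{0\leq k<m}\cM_k(h_N)\leq K,\qquad\cM_m(h_N)\leq KN,\qquad\cM_m(f_{h_N})\geq K^{-1}\log N.
\]
In particular, $h_\infty\in C_b^{m-1}(\cS_{++}^d)$ and $\cM_m(f_{h_\infty})=\infty$.
\item[(ii)] Let $\Sigma=\operatorname{diag}(1/\rho,1,\ldots,1)$ with $\rho\geq1$, and $h(X)=\cos(\sqrt\rho\,X_{12})$. Then $\cM_m(f_h)\geq K^{-1}\rho^{m/2}\cM_m(h)$.
\item[(iii)] Let $\Sigma=I_d$. For $h(X)=\cos X_{12}$ or for $h(X)=\sin X_{12}$, we have $\cM_m(f_h)\geq c\,\alpha^{-1/2}$, where $c>0$ depends only on $m$.
\end{itemize}
\end{theorem}

Part (i) rules out an analog of \eqref{gaunt} and shows that the logarithm in Theorem~\ref{thm:factors}(iii) is sharp. By a congruence, it gives a counterexample for every $\Sigma$. Part (iii) shows that the rate $r^{-1}$ of \citet{GPR} has no analog for $d\geq2$.

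\begin{remark}[Comparison with \eqref{old}]
The seminorm $\cM_m^{\mathcal D,\Sigma}(h)$ is a supremum over $t>0$ of quantities built from an operator that tends to $\nabla$ as $t\downarrow0$. Hence $\cM_m(h)\leq\cM_m^{\mathcal D,\Sigma}(h)$, and \eqref{new} implies \eqref{old} up to the factor $K_m\rho^{m/2}$. By Theorem~\ref{thm:optimal}(ii), the power of $\rho$ is the price of using only $m$ derivatives. It disappears if directions are measured in the norm $\|\Sigma^{-1/2}U\Sigma^{-1/2}\|_F$, since this reduces the problem to $\Sigma=I_d$. For $d\geq2$ and in the range $\alpha>3d-3$ of \eqref{old}, Proposition~\ref{prop:explicit}(i) with $k=d-1$ gives simply $\cM_2(f_h)\leq\rho\,\cM_2(h)$.
\end{remark}

\begin{remark}
We have not computed numerical values of $K_m$ valid in the whole range. We also do not know whether the constant in Theorem~\ref{thm:factors}(iv) can be taken independent of $d$.
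\end{remark}

\section{Applications}\label{sec:app}

The multivariate Satterthwaite approximation \citep{TG} replaces a sum of independent Wishart matrices by a single one. Proposition~4.3 of \citet{BGORS} bounds the error for $h\in C_b^{2d}$, when the approximating shape parameter exceeds $3d-3$. For the scalar case, see \citet{BRSS}. Theorem~\ref{thm:factors} allows every shape parameter and reaches the Wasserstein distance $d_{\mathrm W}$ induced by $\|\cdot\|_F$.

\begin{proposition}[Satterthwaite approximation]\label{prop:satt}
Let $n\geq d+1$ and $\fT=\sum_{r=1}^nZ_rZ_r^\top$, where the $Z_r\sim\mathcal N_d(0,\Sigma_r)$ are independent and $\Sigma_r\in\cS_{++}^d$. Let $\alpha>d-1$, $\Sigma=\alpha^{-1}\sum_r\Sigma_r$ and $\fW\sim\cW_d(\alpha,\Sigma)$. If $\cM_2(h)<\infty$, then
\begin{equation}\label{satt1}
|\EE[h(\fT)]-\EE[h(\fW)]|\leq K_2\,\rho\,\cM_2(h)\sum_{r=1}^n\tr(\Sigma_r)\|\Sigma_r-\Sigma\|_*.
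\end{equation}
Moreover,
\begin{equation}\label{satt2}
d_{\mathrm W}(\fT,\fW)\leq\pi K_1\Big\{d\rho\|\Sigma^{-1}\|_2\sum_{r=1}^n\tr(\Sigma_r)\|\Sigma_r-\Sigma\|_*^2\Big\}^{1/2}.
\end{equation}
\end{proposition}

\begin{remark}
The proof of the MANOVA bound in Proposition~4.2 of \citet{BGORS} uses $f_h$ only through \eqref{stein} and $\cM_1(f_h),\ldots,\cM_5(f_h)$. It therefore applies to any number $\nu\geq d$ of groups and to $h\in C_b^5$, rather than $\nu>3d-3$ and $h\in C_b^{5d}$, with $K_j\rho^{j/2}\cM_j(h)$ in place of $\cM_j^{\mathcal D,\Sigma}(h)$.
\end{remark}

\section{Preliminary lemmas}\label{sec:lem}

Throughout this section, $\alpha>d-1$. The first two lemmas reduce derivative bounds to an estimation problem, which the other four solve.

\begin{lemma}\label{lem:analytic}
For all $k,N\geq0$, there is $K=K(d,\alpha,k,N)$ such that
\[
\int(1+\|X\|_F)^N\|D_\Lambda^kq_\Lambda(X)\|\,\rd X\leq Ke^{(d+1)\|\Lambda\|_2},\qquad\Lambda\in\cS_+^d.
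\]
If $g$ is Borel and grows at most polynomially, then $\cQ g$ extends to an entire function, which can be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Let $Z$ be complex symmetric with $\|Z\|_2\leq r$. For a real $d\times j$ matrix $Y$, the QR factorization gives $|\det(Y^\top ZY)|\leq r^j\det(Y^\top Y)$. By \eqref{zonal}, $|C_\kappa(X^{1/2}ZX^{1/2})|\leq C_\kappa(rX)$. Hence \eqref{density} is entire in $\Lambda$, and $|q_Z|\leq e^{dr}q_{rI_d}$. Under $q_{rI_d}$, the trace is noncentral chi-square, so its moments grow polynomially in $r$. Cauchy's estimates with $r=\|\Lambda\|_2+1$ and dominated convergence finish the proof.
\end{proof}

Let $m\geq0$ and let $\phi$ be a function on $\cS_+^d$. An \emph{$m$-representation of $\phi$} consists of a complex random variable $w$, a random $\fX\in\cS_{++}^d$ and random complex symmetric matrices $\fG_1,\ldots,\fG_m$, all with finite moments of every order, such that
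\begin{equation}\label{repr}
\EE\Big[w\prod_{\ell=1}^m\tr(Y_\ell\fG_\ell)\,\etr(-T\fX)\Big]=\prod_{\ell=1}^m\tr(Y_\ell R)\,\phi(T)
\end{equation}
for all $Y_\ell\in\cS^d$ and $T\in\cS_+^d$. It has \emph{cost at most $c$} if, for all real $d\times d$ matrices $A_\ell$,
\[
\EE\Big[|w|\prod_{\ell=1}^m\|A_\ell\fG_\ell\|_F\Big]\leq c\prod_{\ell=1}^m\|A_\ell\|_F.
\]

\begin{lemma}[Transfer of derivatives]\label{lem:transfer}
Let $\cM_m(g)<\infty$ and $U_1,\ldots,U_m,V\in\cS^d$. The quantity
\[
\EE\big[w\,D^mg(\fX)[U_1\circ\fG_1,\ldots,U_m\circ\fG_m]\big]
\]
equals $D^m\cQ g(\Lambda)[U_1,\ldots,U_m]$ for any $m$-representation of $\widehat q_\Lambda$. It equals $D^{m+1}\cQ g(\Lambda)[U_1,\ldots,U_m,V]$ for any $m$-representation of $\partial_V\widehat q_\Lambda$.
\end{lemma}

\begin{proof}
Let $g(X)=\etr(-TX)$ and take $Y_\ell=-U_\ell\circ T$ in \eqref{repr}. Then $\tr(Y_\ell\fG_\ell)=-\tr\{T(U_\ell\circ\fG_\ell)\}$ and $\tr(Y_\ell R)=-\tr(U_\ell TR)$, so the claim follows from \eqref{laplace}. Both sides are continuous in $T\in\cS_+^d+\ii\cS^d$ and holomorphic in the interior. The claim thus holds for purely imaginary $T$, and by Fourier inversion for $g\in C_c^\infty(\cS^d)$. If $m=0$, both sides are integrals against finite complex measures, and we are done.

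Let $m\geq1$. By a cutoff and Lemma~\ref{lem:analytic}, the claim extends to functions that are smooth near $\cS_+^d$ and whose derivatives up to order $m$ grow polynomially on $\cS_+^d$. This class contains
\begin{equation}\label{mollify}
g_\varepsilon(X):=\EE[g(X+\varepsilon\mathfrak Z)],
\end{equation}
where $\mathfrak Z$ has a smooth density with compact support in $\cS_{++}^d$. As $\varepsilon\downarrow0$, $g_\varepsilon\to g$ and $D^mg_\varepsilon\to D^mg$ on $\cS_{++}^d$, with uniform polynomial bounds. Dominated convergence concludes.
\end{proof}

A \emph{Bartlett matrix} with parameters $\nu_1,\ldots,\nu_d>0$ is a lower triangular matrix $\fL$ with independent entries, where $\fL_{jj}$ is the square root of a $\chi^2_{\nu_j}$ variable and the entries below the diagonal are standard normal. Its columns are denoted $L_1,\ldots,L_d$. Given $T\in\cS_+^d$ and $O\in O(d)$, we write
\[
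O^\top RO=BB^\top,\qquad B\text{ lower triangular with diagonal }b_1,\ldots,b_d>0.
\]

\begin{lemma}[Mixture representation]\label{lem:mixture}
For each $\Lambda\in\cS_{++}^d$, there is a random pair $(\kappa,O)$, with $|\kappa|$ Poisson of mean $\tr(\Lambda)/2$, such that
\begin{equation}\label{mixture}
\widehat q_\Lambda(T)=\EE\Big[\prod_{j=1}^db_j^{\alpha+2\kappa_j}\Big],\qquad T\in\cS_+^d.
\end{equation}
Moreover, for fixed $O$, any Bartlett matrix $\fL$ and any Borel $\psi$ of polynomial growth,
\begin{equation}\label{tilt}
\EE[\psi(\fL)\etr(-TO\fL\fL^\top O^\top)]=\prod_{j=1}^db_j^{\nu_j+j-1}\;\EE[\psi(B\fL)].
\end{equation}
\end{lemma}

\begin{proof}
Give $(\kappa,H)$ the law $\etr(-\Lambda/2)\,C_\kappa(I_d)\,\varphi_\kappa(H^\top\Lambda H/2)\,\rd H/|\kappa|!$. By \eqref{zonal}, this is a probability measure under which $|\kappa|$ is Poisson. Define $O$ by the QR factorization $\Lambda^{1/2}H=OY$. Since $Y$ is upper triangular and $Y^\top Y=H^\top\Lambda H$,
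\[
\varphi_\kappa(H^\top\Lambda^{1/2}R\Lambda^{1/2}H/2)=\varphi_\kappa(H^\top\Lambda H/2)\,\varphi_\kappa(O^\top RO).
\]
Now \eqref{zonal} gives $\etr\{\Lambda(R-I_d)/2\}=\EE[\varphi_\kappa(O^\top RO)]$. As $\varphi_\kappa(BB^\top)=\prod_jb_j^{2\kappa_j}$ and $\det R=\prod_jb_j^2$, this proves \eqref{mixture}.

The density of $\fL$ is proportional to $\prod_jL_{jj}^{\nu_j-1}\etr(-LL^\top/2)$. The exponential factor in \eqref{tilt} turns $\etr(-LL^\top/2)$ into $\etr\{-(BB^\top)^{-1}LL^\top/2\}$. Substitute $L=BL'$. The Jacobian is $\prod_jb_j^j$ and $L_{jj}=b_jL'_{jj}$, so \eqref{tilt} follows.
\end{proof}

We now construct the estimator. Fix $M\in\N$ and $\Lambda\in\cS_{++}^d$. Draw $(\kappa,O)$ as in Lemma~\ref{lem:mixture}, and set
\begin{equation}\label{nu}
\nu_j:=\alpha+2\kappa_j-j+1>d-j.
\end{equation}
We need three auxiliary objects.

First, let $J$ be uniform on $\{0,\ldots,M\}$, let $\omega$ be independent and uniform on the unit circle, and put $w=(M+1)\omega^{-J}$. For any function $\psi$,
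\begin{equation}\label{select}
\EE[w\,\omega^k\psi(J)]=\psi(k),\qquad0\leq k\leq M.
\end{equation}
This device handles the last column, whose parameter $\nu_d$ may be arbitrarily small.

Second, for each $\nu\geq1$ there is a complex random variable $\theta$ with
\begin{equation}\label{theta}
|\theta|\leq3,\qquad\EE|\theta|^2\leq1+\frac{8M^2}\nu,\qquad\EE[\theta^k]=\mu_k:=\prod_{i=0}^{k-1}\Big(1+\frac{2i}\nu\Big)^{-1}\quad(1\leq k\leq M).
\end{equation}
Indeed, let $\varepsilon=\min(1,M^2/\nu)$. Since $0\leq1-\mu_k\leq\min(1,k^2/\nu)$, the numbers $a_k=1-(1-\mu_k)/\varepsilon$ lie in $[0,1]$. Take $\theta=1$ with probability $1-\varepsilon$. Otherwise take $\theta=3e^{\ii u}$, where $u$ has the density $(2\pi)^{-1}\{1+2\sum_{k=1}^Ma_k3^{-k}\cos ku\}$ on $[0,2\pi]$. Note that $\EE[\theta]=1$ and that, for an independent $\chi^2\sim\chi^2_\nu$,
\begin{equation}\label{theta2}
\EE[(\theta\chi^2/\nu)^k]=1,\qquad0\leq k\leq M.
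\end{equation}

Third, a complex symmetric matrix has a Takagi factorization $S=\Upsilon D\Upsilon^\top$, with $\Upsilon$ unitary and $D$ diagonal and nonnegative \citep[Section~4.4]{HJ}. If $g$ is a real standard Gaussian vector, then $\eta=\Upsilon D^{1/2}g$ satisfies
\[
\EE[\eta\eta^\top]=S,\qquad\EE[\eta\eta^*]=\abs(S):=(SS^*)^{1/2}.
\]
These identities determine the law of $\eta$, which we denote $\mathcal N_{\mathbb C}(S)$. It depends continuously on $S$.

Given $(\kappa,O,J,\omega)$, let $\fL$ be a Bartlett matrix with parameters $\nu_1,\ldots,\nu_{d-1},\nu_d+2J$. Let $\theta_1,\ldots,\theta_{d-1}$ be independent of each other and of $\fL$, with $\theta_j$ as in \eqref{theta} for $\nu=\nu_j$. Define $\Gamma_d=\omega e_de_d^\top$ and, for $j=d-1,\ldots,1$,
\begin{equation}\label{chain}
\Gamma_j=\Gamma_{j+1}+\frac{\theta_j}{\nu_j}z_jz_j^\top,\qquad z_j=L_j+\ii\eta_j,
\end{equation}
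where $\eta_j$ is drawn from $\mathcal N_{\mathbb C}(\Gamma_{j+1})$ with fresh randomness. Finally, set
\[
\fX=O\fL\fL^\top O^\top,\qquad\fG=O\Gamma_1O^\top.
\]
Conditionally, $\tr\fX$ is chi-square with $d\alpha+2|\kappa|+2J$ degrees of freedom. So the moments of $\fX$ are finite and grow polynomially in $\Lambda$.

\begin{lemma}[Unbiasedness]\label{lem:unbiased}
For every polynomial $P$ of degree at most $M$ in the entries of a symmetric matrix, and every $T\in\cS_+^d$,
\[
\EE[w\,P(\fG)\etr(-T\fX)]=P(R)\,\widehat q_\Lambda(T).
\]
\end{lemma}

\begin{proof}
Condition on $(\kappa,O)$. Let $\Gamma_j'$ be defined like $\Gamma_j$, with $B\fL$ in place of $\fL$. By \eqref{tilt}, the conditional expectation equals $\prod_jb_j^{\alpha+2\kappa_j}\,\EE[w\,b_d^{2J}P(O\Gamma_1'O^\top)]$. In view of \eqref{mixture}, it suffices to show that, for all $j$ and all $P$ of degree at most $M$,
\begin{equation}\label{induct}
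\EE[w\,b_d^{2J}P(\Gamma_j')]=P(B\Pi_jB^\top).
\end{equation}
For $j=d$, this follows from \eqref{select}, because $B\Pi_dB^\top=b_d^2e_de_d^\top$. Assume it for $j+1$, and define
\[
P^\sharp(S)=\EE\Big[P\Big(S+\frac{\theta_j}{\nu_j}zz^\top\Big)\Big],\qquad z=BL_j+\ii\eta,\quad\eta\sim\mathcal N_{\mathbb C}(S).
\]
By Wick's formula, the mean of a monomial of degree $2k$ in $\eta$ is a polynomial of degree $k$ in $S$, and odd moments vanish. Hence $P^\sharp$ is a polynomial of degree at most $M$. By the induction hypothesis, the left side of \eqref{induct} equals $P^\sharp(B\Pi_{j+1}B^\top)$.

For $S=B\Pi_{j+1}B^\top$, we have $z=B(\chi e_j+g+\ii g')$, where $\chi^2\sim\chi^2_{\nu_j}$ and $g,g'\sim\mathcal N_d(0,\Pi_{j+1})$ are independent. The law of $g+\ii g'$ is invariant under multiplication by unimodular scalars. So the mean of any holomorphic polynomial in $g+\ii g'$ is its value at zero. By this and \eqref{theta2},
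\[
P^\sharp(S)=\EE\Big[P\Big(S+\frac{\theta_j\chi^2}{\nu_j}Be_je_j^\top B^\top\Big)\Big]=P(S+Be_je_j^\top B^\top)=P(B\Pi_jB^\top).\qedhere
\]
\end{proof}

The next lemma is the source of the independence of the dimension.

\begin{lemma}[Moment bounds]\label{lem:moments}
For $p\geq2$, there is $K$ depending only on $M$ and $p$ such that, for every real matrix $A$ with $d$ columns and every $V\in\cS^d$,
\[
\|A\fG\|_{L^p}\leq K\|A\|_F,\qquad\|\tr\{V(\fG-I_d)\}\|_{L^2}\leq K\|V\|_F.
\]
\end{lemma}

\begin{proof}
We use two standard facts. First, for polynomials of degree at most two in a Gaussian vector, all $L^p$ norms are comparable, with constants depending only on $p$ \citep[Chapter~5]{Janson}. Second, if $p\geq2$ and $\EE[Y\mid X]=0$, then
\begin{equation}\label{rio}
\|X+Y\|_{L^p}^2\leq\|X\|_{L^p}^2+(p-1)\|Y\|_{L^p}^2.
\end{equation}
For real variables, this is proved in \citet{Rio}. The Euclidean case follows by taking inner products with an independent standard Gaussian vector.

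Below, $K$ depends only on $M$ and $p$ and may change from line to line. Condition on $(\kappa,O,J,\omega)$. Replacing $A$ by $AO$ and $V$ by $O^\top VO$, we may assume that $O=I_d$. We also assume that $\|A\|_F=\|V\|_F=1$.

Put $\Delta_j=\Gamma_j-\Pi_j$. By induction, $\Delta_j=\Pi_j\Delta_j\Pi_j$, and all moments of $\Delta_j$ are finite. Also $\|\Delta_d\|_F\leq2$. For a fixed $j<d$, abbreviate
\[
n=d-j,\qquad\nu=\nu_j>n,\qquad\theta=\theta_j,\qquad\Delta=\Delta_{j+1},\qquad y=\|\Delta\|_F^2.
\]
Let $\EE_j$ and $\|\cdot\|_{p,j}$ be the expectation and the $L^p$ norm given $\Gamma_{j+1}$. We have $z:=z_j=\chi e_j+\xi$, where $\chi^2\sim\chi^2_\nu$. Conditionally, $\xi=\Pi_{j+1}\xi$ is a centered complex Gaussian vector, independent of $(\chi,\theta)$, with
\[
\EE_j[\xi\xi^\top]=-\Delta,\qquad H:=\EE_j[\xi\xi^*]=\Pi_{j+1}+\abs(\Gamma_{j+1}).
\]
It follows that
\begin{equation}\label{rec}
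\Delta_j=\Big(1-\frac1\nu\Big)\Delta+\Xi,\qquad\Xi:=\frac{\theta zz^\top-\EE_j[\theta zz^\top]}\nu.
\end{equation}
Since $\Delta$ has rank at most $n$ and $\|A\abs(S)\|_F=\|AS\|_F$,
\begin{equation}\label{H}
\begin{aligned}
\tr H&\leq2n+\sqrt{ny},&\qquad\|H\|_F&\leq2\sqrt n+\sqrt y,\\
\|H\|_2&\leq2+\sqrt y,&\qquad\|AH\|_F&\leq2+\|A\Delta\|_F.
\end{aligned}
\end{equation}
Write $\xi=Fg$ with $g$ real standard Gaussian, so that $FF^*=H$. The conditional variance of $|\xi|^2$ is at most $2\|H\|_F^2$. For complex symmetric $Y$,
\begin{equation}\label{quad}
\EE_j|\xi^\top Y\xi+\tr(Y\Delta)|^2=2\|F^\top YF\|_F^2=2\tr(YH\overline Y\,\overline H)\leq2\|YH\|_F^2.
\end{equation}
Finally, \eqref{nu} gives $\sum_{j<d}\nu_j^{-2}\leq\pi^2/6$.

\step{Step 1: The Frobenius norm}
Let $y_j=\|\Delta_j\|_F^2$. By \eqref{rec},
\[
y_j=\Big(1-\frac1\nu\Big)^2y+\EE_j\|\Xi\|_F^2+D,
\]
where $D=2(1-1/\nu)\operatorname{Re}\tr(\overline\Delta\,\Xi)+\|\Xi\|_F^2-\EE_j\|\Xi\|_F^2$ is conditionally centered. As $|z|^2=\chi^2+|\xi|^2$, \eqref{H} gives
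\[
\EE_j|z|^4\leq(3\nu+\sqrt{\nu y})^2+2\nu+2(2\sqrt\nu+\sqrt y)^2\leq2\nu y+4y+36\nu^2.
\]
By \eqref{theta},
\[
\EE_j\|\Xi\|_F^2\leq\Big(1+\frac{8M^2}\nu\Big)\frac{\EE_j|z|^4}{\nu^2}\leq\frac{2y}\nu+\frac{Ky}{\nu^2}+K.
\]
The term $2y/\nu$ is exactly offset by the damping, since $(1-1/\nu)^2+2/\nu=1+\nu^{-2}$. Hence $0\leq\EE_j[y_j]\leq(1+K\nu^{-2})y+K$.

Next, $\|\Xi\|_{2p,j}\leq K(\nu+\tr H)/\nu\leq K(1+\sqrt{y/\nu})$. As $\Delta e_j=0$, we have $z^\top\overline\Delta z=\xi^\top\overline\Delta\xi$. By \eqref{quad} and \eqref{H}, its conditional $L^p$ norm is at most $y+K\sqrt y\,(2+\sqrt y)$. Therefore $\|D\|_{p,j}\leq K(1+y/\nu)$. Now \eqref{rio} and the triangle inequality in $\R^2$ yield
\begin{align*}
\|y_j\|_{L^p}&\leq\Big[\{(1+K\nu^{-2})\|y\|_{L^p}+K\}^2+K^2(1+\|y\|_{L^p}/\nu)^2\Big]^{1/2}\\
&\leq(1+K'\nu^{-2})\|y\|_{L^p}+K',
\end{align*}
where $K'$ depends only on $M$ and $p$. Iterating gives $\|y_j\|_{L^p}\leq K(d-j+1)$. In particular, $\|y\|_{L^p}\leq K\nu$, so
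\begin{equation}\label{Omega}
\Omega:=1+\frac{\tr H}\nu\leq3+\sqrt{y/\nu}\qquad\text{satisfies}\qquad\|\Omega\|_{L^p}\leq K.
\end{equation}

\step{Step 2: The first bound}
Let $a_j=\|A\Delta_j\|_{L^p}$. Since $\|Azz^\top\|_F=|Az|\,|z|$ and $\tr(AHA^\top)\leq\|AH\|_F$,
\[
\|A\Xi\|_{p,j}^2\leq\frac K{\nu^2}\{\nu|Ae_j|^2+\tr(AHA^\top)\}\,\nu\Omega\leq K\Omega\Big\{|Ae_j|^2+\frac{2+\|A\Delta\|_F}\nu\Big\}.
\]
Take $L^{p/2}$ norms, and use H\"older's inequality and \eqref{Omega}. This gives $\|A\Xi\|_{L^p}^2\leq K\{|Ae_j|^2+(1+a_{j+1})/\nu\}$. Choose $K'$ such that $(p-1)K(1+a)\leq a^2/2+K'$ for all $a\geq0$. By \eqref{rec} and \eqref{rio},
\[
a_j^2\leq\Big(1-\frac1{2\nu}\Big)a_{j+1}^2+\frac{K'}\nu+K'|Ae_j|^2\leq\max(a_{j+1}^2,2K')+K'|Ae_j|^2.
\]
As $a_d\leq2$ and $\sum_j|Ae_j|^2=1$, we get $a_j^2\leq\max(4,2K')+K'$ for all $j$. The case $j=1$ proves the first bound.

\step{Step 3: The second bound}
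Let $u_j=\EE|\tr(V\Delta_j)|^2$. By \eqref{rec}, $u_j\leq u_{j+1}+9\nu^{-2}\,\EE|z^\top Vz|^2$, where
\[
z^\top Vz=\chi^2V_{jj}+2\chi\,(Ve_j)^\top\xi+\xi^\top V\xi.
\]
The first two terms have second moments at most $K\nu^2|Ve_j|^2$, because $\EE[\tr H]\leq K\nu$. By \eqref{quad}, \eqref{H} and Step~2, the third has second moment at most $u_{j+1}+2\EE\|VH\|_F^2\leq u_{j+1}+K$. Hence
\[
u_j\leq(1+K\nu_j^{-2})u_{j+1}+K|Ve_j|^2+K\nu_j^{-2}.
\]
Since $u_d\leq4$ and $\sum_j|Ve_j|^2=1$, iteration gives $u_1\leq K$.
\end{proof}

\begin{lemma}\label{lem:rep}
For each $m\geq0$, there is $K$ depending only on $m$ such that, for every $\Lambda\in\cS_{++}^d$:
\begin{itemize}
\item[(a)] $\widehat q_\Lambda$ has an $m$-representation of cost at most $K$;
\item[(b)] for $V\in\cS^d$, $\partial_V\widehat q_\Lambda$ has one of cost at most $K\|V\|_F/\sqrt{\alpha-d+2}$;
\item[(c)] for $V=xy^\top+yx^\top$, $\partial_V\widehat q_\Lambda$ has one of cost at most $K|\Lambda^{-1/2}x|\,|y|$.
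\end{itemize}
\end{lemma}

\begin{proof}
We use the construction above with $M=2m+1$.

(a) Take $\fG_1=\cdots=\fG_m=\fG$, and apply Lemmas~\ref{lem:unbiased} and~\ref{lem:moments} with H\"older's inequality.

(b) We have $\partial_V\widehat q_\Lambda=\frac12\tr\{V(R-I_d)\}\,\widehat q_\Lambda$. Multiply the weight in (a) by $\frac12\tr\{V(\fG-I_d)\}$. By the same two lemmas, this gives a representation of cost at most $K\|V\|_F$, which suffices when $\alpha\leq d$.

Let $\alpha>d$ and $k=\lceil\alpha-d\rceil$, so that $\alpha-k>d-1$ and $\alpha-d+2\leq3k$. Let $\fY=\sum_{i=1}^kg_ig_i^\top$, where the $g_i$ are independent standard Gaussian vectors in $\R^d$. Then
\begin{equation}\label{Y}
\EE[(\fY/k)\etr(-T\fY)]=R\,(\det R)^{k/2},\qquad\EE[\etr(-T\fY)]=(\det R)^{k/2}.
\end{equation}
Take the representation in (a) for the shape parameter $\alpha-k$, independent of $\fY$. Add $\fY$ to $\fX$, and multiply $w$ by $\frac12\tr\{V(\fY/k-I_d)\}$. By \eqref{Y}, the result represents $\partial_V\widehat q_\Lambda$. The new factor has second moment $\|V\|_F^2/(2k)$, which gives the stated cost.

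(c) By homogeneity and orthogonal invariance, we may assume that $y=e_1$ and $|\Lambda^{-1/2}x|=1$. Write $\Lambda=F^\top F$, where $F$ is lower triangular with positive diagonal. Then $x=F^\top u$ for a unit vector $u=(u_1,u')$. With $r=F_{11}$ and $G$ the last $d-1$ rows of $F$, we have $\Lambda=r^2e_1e_1^\top+G^\top G$. Replacing $F$ by $F+\varepsilon ue_1^\top$ adds $\varepsilon u_1$ to $r$, adds $\varepsilon u'$ to the first column of $G$, and adds $\varepsilon V+O(\varepsilon^2)$ to $\Lambda$.

We split off half of the noise in the direction $e_1$. Put
\[
\Sigma_0=I_d-\tfrac12e_1e_1^\top,\qquad R_0=(I_d+2\Sigma_0^{1/2}T\Sigma_0^{1/2})^{-1},\qquad\Phi=\tfrac12\Sigma_0^{-1/2}(I_d-R_0)\Sigma_0^{-1/2},
\]
and $\gamma=(1+\Phi_{11})^{-1}$. Then $\Phi=T(I_d+2\Sigma_0T)^{-1}\in\cS_+^d$. The rank-one update formulas for the determinant and the inverse give
\begin{equation}\label{SM}
\det R=\gamma\det R_0,\qquad TR=\Phi-\gamma\,\Phi e_1e_1^\top\Phi.
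\end{equation}
Let $(J',\omega',w')$ be a copy of $(J,\omega,w)$. Independently, let $N$ be Poisson with mean $r^2$ and $Z\sim\mathcal N_{d-1}(0,I_{d-1})$. Given these, let $\chi^2$ be chi-square with $\alpha-d+1+2N+2J'$ degrees of freedom, and set
\[
\Lambda'=\tfrac12\chi^2e_1e_1^\top+(G+Ze_1^\top/\sqrt2)^\top(G+Ze_1^\top/\sqrt2)\in\cS_{++}^d.
\]
Given $J'=k$, the first summand has Laplace transform $\gamma^{k+(\alpha-d+1)/2}\exp(-r^2\gamma\Phi_{11})$ at $\Phi$. By a Gaussian integral and \eqref{SM}, each row $v^\top$ of $G$ contributes the factor $\gamma^{1/2}\exp(-v^\top TRv)$. Since $(TR)_{11}=\gamma\Phi_{11}$,
\[
(\det R_0)^{\alpha/2}\,\EE[\etr(-\Phi\Lambda')\mid J'=k]=\gamma^k\,\widehat q_\Lambda(T).
\]
The perturbation of $F$ affects only the Poisson mean and the mean of the first column of $G+Ze_1^\top/\sqrt2$. Differentiating at $\varepsilon=0$ therefore gives
\begin{equation}\label{score}
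(\det R_0)^{\alpha/2}\,\EE[\sigma\etr(-\Phi\Lambda')\mid J'=k]=\gamma^k\,\partial_V\widehat q_\Lambda(T),
\end{equation}
where the score $\sigma=2u_1(N-r^2)/r+\sqrt2\,Z^\top u'$ satisfies $\EE[\sigma^2]\leq4$.

Given all these variables, let $(w_0,\fX_0,\fG_0)$ be the construction for the noncentrality parameter $\Sigma_0^{-1/2}\Lambda'\Sigma_0^{-1/2}$. Define
\[
\fX=\Sigma_0^{1/2}\fX_0\Sigma_0^{1/2},\qquad\fF=\tfrac12\Sigma_0^{-1/2}(I_d-\fG_0)\Sigma_0^{-1/2},\qquad\fG=I_d-2\fF+2\omega'\fF e_1e_1^\top\fF.
\]
If $P$ has degree at most $m$, then $P(\fG)=\sum_{k=0}^m(\omega')^kP_k(\fF)$, for polynomials $P_k$ of degree at most $2m$. Apply Lemma~\ref{lem:unbiased} conditionally, and then \eqref{select}, \eqref{score} and \eqref{SM}:
\[
\EE[w'w_0\sigma\,P(\fG)\etr(-T\fX)]=\sum_{k=0}^mP_k(\Phi)\,\gamma^k\,\partial_V\widehat q_\Lambda(T)=P(R)\,\partial_V\widehat q_\Lambda(T).
\]
This is an $m$-representation with weight $w'w_0\sigma$. Finally, $\|A\fG\|_F\leq\|A\|_F+2\|A\fF\|_F(1+\|e_1^\top\fF\|_F)$ and $\|\Sigma_0^{-1/2}\|_2=\sqrt2$. So Lemma~\ref{lem:moments}, applied conditionally, bounds the cost by a constant depending only on $m$.
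\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:semigroup}}

Use the notation of \eqref{semigroup}, and put $\widetilde U=\Sigma^{-1/2}U\Sigma^{-1/2}$. A derivative of $\cP_th$ in the direction $U$ is a derivative of $\cQ g$ in the direction $(e^{-2t}/s)\widetilde U$. A derivative of $g$ in the direction $\widetilde U\circ G$ is a derivative of $h$ in the direction of the symmetric part of $sU\Sigma^{-1/2}G\Sigma^{1/2}$. The Frobenius norm of the latter is at most $s\|\Sigma\|_2^{1/2}\|AG\|_F$, where $A=U\Sigma^{-1/2}$ satisfies $\|A\|_F\leq\|\Sigma^{-1}\|_2^{1/2}\|U\|_F$. By Lemma~\ref{lem:transfer} and \eqref{complex}, an $m$-representation of cost at most $c$ thus bounds the corresponding derivative of $\cP_th$ by
\begin{equation}\label{master}
c\,2^{m/2}\rho^{m/2}e^{-2mt}\cM_m(h).
\end{equation}
The factor $2^{m/2}$ can be dropped if the $\fG_\ell$ are real.

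Lemma~\ref{lem:rep}(a) now gives \eqref{sa}. Lemma~\ref{lem:rep}(b), with $V=(e^{-2t}/s)\widetilde U_{m+1}$, gives \eqref{sb}, because $\|V\|_F\leq e^{-2t}\|\Sigma^{-1}\|_2/s$. For \eqref{sc}, apply Lemma~\ref{lem:rep}(c) to the vectors $(e^{-2t}/s)\Sigma^{-1/2}x$ and $\Sigma^{-1/2}y$, and note that
\[
\frac{e^{-2t}}s\,|\Lambda^{-1/2}\Sigma^{-1/2}x|=\frac{e^{-t}}{\sqrt s}\,|W^{-1/2}x|.
\]

\subsection{Proof of Theorem~\ref{thm:solution}}

\step{Step 1: Convergence}
By Lemma~\ref{lem:analytic} and \eqref{semigroup}, for $k\geq1$ and $t\geq1$,
\begin{equation}\label{large}
\|D^k\cP_th(W)\|\leq Ke^{-2kt}\exp(Ke^{-2t}\|W\|_F),
\end{equation}
where $K$ does not depend on $t$ or $W$. By invariance, $\cP_th(W)-\EE[h(\fW)]=\EE[\cP_th(W)-\cP_th(\fW)]$. This is $O(e^{-2t})$ as $t\to\infty$, by \eqref{large} and because $\|\fW\|_F$ has a finite exponential moment. The moments of the transition law are bounded uniformly in $t$ and locally uniformly in $W$, so $\cP_th(W)$ is bounded in the same sense. Hence \eqref{fh} converges absolutely.

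\step{Step 2: Smoothness}
Let $\cM_m(h)<\infty$, and fix a closed ball in $\cS_{++}^d$. On this ball and for $t\leq1$, $D^m\cP_th$ is bounded by \eqref{sa}, and the lower derivatives are bounded by interpolation. The matrices $xy^\top+yx^\top$ span $\cS^d$, so \eqref{sc} gives $D^{m+1}\cP_th=O(t^{-1/2})$. Together with \eqref{large}, this shows that $f_h\in C^{m+1}$ and
\begin{equation}\label{under}
D^kf_h=-\int_0^\infty D^k\cP_th\,\rd t,\qquad1\leq k\leq m+1.
\end{equation}

\step{Step 3: The equation}
For $0<t_1<t_2$, we claim that
\[
\cP_{t_2}h(W)-\cP_{t_1}h(W)=\int_{t_1}^{t_2}\cA\cP_th(W)\,\rd t.
\]
By Lemma~\ref{lem:analytic}, each side is the integral of $h$ against a finite signed measure with finite moments. The two measures have the same Laplace transform, so they coincide. If $m\geq1$, then $h$ is continuous, and so $\cP_{t_1}h(W)\to h(W)$ as $t_1\downarrow0$. Letting also $t_2\to\infty$ and using \eqref{under} with $k=1,2$, we obtain \eqref{stein}.

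\subsection{Proof of Theorem~\ref{thm:factors}}

Parts (i) and (ii) follow by inserting \eqref{sa} and \eqref{sc} in \eqref{under}, since $\int_0^\infty e^{-t}(1-e^{-2t})^{-1/2}\,\rd t=\pi/2$.

For (iii), put $a=\rho^{m/2}\cM_m(h)$ and $b=\rho^{(m-1)/2}\tau\cM_{m-1}(h)$. By \eqref{sa} and \eqref{sb}, $\cM_m(\cP_th)\leq K_me^{-2t}\min(a,b/s)$. As $\rd s=2e^{-2t}\,\rd t$,
\[
\cM_m(f_h)\leq\frac{K_m}2\int_0^1\min(a,b/s)\,\rd s\leq\frac{K_m}2\,b\,\{1+\log^+(a/b)\}.
\]

For (iv), we may assume that $[D^{m-1}h]_\beta\leq1$. Let $K$ depend only on $m,\beta,d,\Sigma$, and define $h_\varepsilon$ as in \eqref{mollify}. Then $\cM_{m-1}(h-h_\varepsilon)\leq K\varepsilon^\beta$. Also $\cM_m(h_\varepsilon)\leq K\varepsilon^{\beta-1}$, because the derivative of the mollifier has integral zero. Take $\varepsilon=s$, and apply \eqref{sb} to $h-h_\varepsilon$ and \eqref{sa} to $h_\varepsilon$. This gives the first of the bounds
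\[
\cM_m(\cP_th)\leq Ke^{-2t}s^{\beta-1},\qquad\cM_{m+1}(\cP_th)\leq Ke^{-2t}s^{\beta-2}.
\]
The second follows from the first, \eqref{sb} and $\cP_t=\cP_{t/2}\cP_{t/2}$. As in Step~2 above, the first bound shows that $f_h\in C^m$ with $\cM_m(f_h)\leq K$. For $r=\|W-W'\|_F$, the two bounds give
\[
\|D^mf_h(W)-D^mf_h(W')\|\leq K\int_0^\infty\min(s^{\beta-1},rs^{\beta-2})\,\rd s\leq Kr^\beta.
\]

\subsection{Proof of Proposition~\ref{prop:explicit}}

By \eqref{master} and \eqref{under}, parts (i) and (ii) follow from real $m$-representations of $\widehat q_\Lambda$ with the stated costs.

(i) Let $\fY_1,\ldots,\fY_m$ be independent copies of the matrix $\fY$ in \eqref{Y}. Let $\fX'$ be independent and noncentral Wishart, with shape $\alpha-mk>d-1$ and noncentrality $\Lambda$. Take $w=1$, $\fX=\fX'+\sum_\ell\fY_\ell$ and $\fG_\ell=\fY_\ell/k$. Then \eqref{repr} follows from \eqref{Y}. The cost follows from $\EE[\fG_\ell^2]=\{1+(d+1)/k\}I_d$.

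(ii) Condition on $(\kappa,O)$, and let $\fL$ be a Bartlett matrix with parameters \eqref{nu}. Replace \eqref{chain} by
\[
\Gamma_{d+1}=0,\qquad\Gamma_j=\Big(1-\frac1{\nu_j}\Big)\Gamma_{j+1}+\frac{L_jL_j^\top}{\nu_j}.
\]
Since $\EE[L_jL_j^\top]=\nu_je_je_j^\top+\Pi_{j+1}$, we have $\EE[\Gamma_j]=\Pi_j$. Replacing $\fL$ by $B\fL$ turns $\Gamma_1$ into $B\Gamma_1B^\top$. So, by Lemma~\ref{lem:mixture}, $w=1$, $\fX=O\fL\fL^\top O^\top$ and $\fG_1=O\Gamma_1O^\top$ form a $1$-representation of $\widehat q_\Lambda$.

Let $\Delta_j=\Gamma_j-\Pi_j$, $n=d-j$, $\delta=\alpha-d+1\geq2$ and $x=1/\nu_j\leq1/(n+\delta)$. We have
\[
\EE[|L_j|^2L_jL_j^\top]=\nu_j(\nu_j+n+2)e_je_j^\top+(\nu_j+n+2)\Pi_{j+1},
\]
and therefore
\[
\EE[\Delta_j^2]=(1-x)^2\EE[\Delta_{j+1}^2]+(n+2)x\,e_je_j^\top+\{x+(n+1)x^2\}\Pi_{j+1}.
\]
We claim that $\EE[\Delta_j^2]\preceq v_j\Pi_j$, where $v_j=(n+2)/(n+\delta)$. This is clear for $j=d$. For $j<d$, we have $(n+2)x\leq v_j$. The convex function $x\mapsto(1-x)^2v_{j+1}+x+(n+1)x^2$ equals $v_{j+1}$ at $0$ and $v_j$ at $1/(n+\delta)$. As $\delta\geq2$ implies $v_{j+1}\leq v_j$, the claim follows by induction. Thus $\EE[\fG_1^2]\preceq\{1+(d+1)/\alpha\}I_d$, which gives the cost.

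(iii) If $h(X)=X_{11}^m$, then $\cP_th$ is a polynomial in $W_{11}$ with leading term $e^{-2mt}W_{11}^m$. Hence $c_m(d,\alpha)\geq1/(2m)$.

Now let $h(X)=\|X\|_F$, so that $\cM_1(h)=1$, and let $\fV\sim\cW_d(\alpha,I_d)$. By \eqref{density}, the derivative of $q_{\varepsilon I_d}(X)$ at $\varepsilon=0$ is $q_0(X)(\tr X-d\alpha)/(2\alpha)$. Since $\tr\fV\sim\chi^2_{d\alpha}$ is independent of $\fV/\tr\fV$, we get $D\cQ h(0)[I_d]=\mu/\alpha$, where $\mu=\EE\|\fV\|_F$. By \eqref{semigroup}, $D\cP_th(0)[I_d]=e^{-2t}\mu/\alpha$. Letting $W\to0$ in \eqref{under} gives
\[
c_1(d,\alpha)\geq\frac{\mu}{2\alpha\sqrt d}.
\]
For $d\geq2$, we have $\|\fV\|_F>\tr(\fV)/\sqrt d$ almost surely, so $c_1(d,\alpha)>1/2$.

Let $\alpha\geq d+1$. By \eqref{tilt}, we may write $\fV=\fL\fL^\top$, where $\fL$ is a Bartlett matrix with parameters $\alpha-j+1\geq2$. The density of $\fL$ is log-concave relative to the standard Gaussian density. By \citet{BL}, $\Var\,\psi(\fL)\leq\EE|\nabla\psi(\fL)|^2$ for smooth $\psi$. Taking $\psi(L)=\|LL^\top\|_F$ gives
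\[
\Var\|\fV\|_F\leq4\,\EE[\tr(\fV^3)/\tr(\fV^2)]\leq4\mu.
\]
Hence $(\mu+2)^2\geq\EE\|\fV\|_F^2=\alpha d(\alpha+d+1)$, which is the lower bound. The upper bound is (ii).

\subsection{Proof of Theorem~\ref{thm:optimal}}

Write $\partial_{ij}$ for the derivative with respect to the coordinate $W_{ij}$.

(i) Put $r=X_{11}+X_{22}\geq X_{22}$. For $\lambda\geq1$ and $k\leq m$, the $k$-th derivative of $X_{22}^me^{-\lambda r}$ has norm at most
\[
K\lambda^{k-m}\sum_{l=0}^k(\lambda r)^{m-l}e^{-\lambda r}.
\]
This is at most $Kre^{-\lambda r/2}$ if $k<m$, and at most $K$ if $k=m$. Integration in $\lambda$ gives the first two bounds.

By \eqref{laplace} with $T$ diagonal, the diagonal entries are independent under the transition law. Hence
\[
\cP_th_N(W)=\int_1^N\psi_\lambda(W_{11})\,(-\partial_\lambda)^m\psi_\lambda(W_{22})\,\rd\lambda,
\]
where $\psi_\lambda(v)=(1+2s\lambda)^{-\alpha/2}\exp\{-(1-s)\lambda v/(1+2s\lambda)\}$ is the Laplace transform of a probability measure. By Lemma~\ref{lem:analytic} and Fubini's theorem, we may differentiate in $W_{11}$ under the integral sign. After applying $(-\partial_{11})^m$, the integrand is nonnegative. Formula \eqref{under} applies with $k=m$, because $\cM_{m-1}(h_N)<\infty$. By Fatou's lemma,
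\[
\liminf_{W\to0}|\partial_{11}^mf_{h_N}(W)|\geq\frac{(\alpha/2)_m}2\int_1^N\!\!\int_0^1\frac{(1-s)^{m-1}(2s\lambda)^m}{(1+2s\lambda)^{\alpha+2m}}\,\rd s\,\rd\lambda.
\]
The interval $1/(4\lambda)\leq s\leq1/(2\lambda)$ contributes at least $1/(K\lambda)$ to the inner integral. This proves the third bound.

(ii) and (iii) Let $\Sigma=I_d$ and $h^*(X)=e^{\ii X_{12}}$. Analytic continuation of \eqref{laplace} to $T=-\frac{\ii}2(e_1e_2^\top+e_2e_1^\top)$ gives
\[
\cP_th^*(W)=(1+s^2)^{-\alpha/2}\exp\Big[\frac{1-s}{1+s^2}\Big\{\ii W_{12}-\frac s2(W_{11}+W_{22})\Big\}\Big].
\]
Therefore, as $W\to0$,
\begin{align*}
\partial_{11}^mf_{h^*}(W)&\to-\frac12\int_0^1(-s/2)^m(1-s)^{m-1}(1+s^2)^{-\alpha/2-m}\,\rd s,\\
\partial_{12}^mf_{h^*}(W)&\to-\frac{\ii^m}2\int_0^1(1-s)^{m-1}(1+s^2)^{-\alpha/2-m}\,\rd s.
\end{align*}
Restricting the second integral to $s\leq1/(2\sqrt\alpha)$ proves (iii).

The first limit is real and nonzero, and it depends only on $m$ and $\alpha$. For $\Sigma$ and $h$ as in (ii), \eqref{semigroup} shows that $f_h(W)=\operatorname{Re}f_{h^*}(\Sigma^{-1/2}W\Sigma^{-1/2})$. Hence $\cM_m(f_h)\geq\rho^m/K$, while $\cM_m(h)\leq\rho^{m/2}$. This proves (ii).

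\section{Proofs of the application results}\label{sec:proofsapp}

\subsection{Proof of Proposition~\ref{prop:satt}}

We follow the integration by parts of \citet{BGORS}. Let $\cM_2(h)<\infty$ or $\cM_1(h)<\infty$, and put $f=f_h\in C^2$. For $Y\in\cS^d$ with spectral decomposition $\sum_a\beta_av_av_a^\top$, set
\[
\mathcal B_Y(S,x):=4\,x^\top\{\nabla Y\nabla f(S)\}x=\sum_{a=1}^d\beta_a\,D^2f(S)[xv_a^\top+v_ax^\top,\,xv_a^\top+v_ax^\top].
\]
We have $\|xv_a^\top+v_ax^\top\|_F\leq2|x|$. In the two cases, parts (i) and (ii) of Theorem~\ref{thm:factors} give, respectively,
\begin{align}
|\mathcal B_Y(S,x)|&\leq K_2\,\rho\,\cM_2(h)\|Y\|_*|x|^2,\label{B1}\\
|\mathcal B_Y(S,x)|&\leq\pi K_1(\rho\|\Sigma^{-1}\|_2)^{1/2}\cM_1(h)\|Y\|_*|x|\,|S^{-1/2}x|.\label{B2}
\end{align}
In both cases, $\nabla f$ grows at most linearly.

Since $n\geq d+1$, the matrix $\fT_r=\fT-Z_rZ_r^\top$ is almost surely positive definite. Also $|S^{-1/2}x|\leq1$ when $S\succeq xx^\top$. So $x\mapsto f(\fT_r+xx^\top)$ is $C^2$, and its first two derivatives grow at most polynomially in $(\fT_r,x)$. Gaussian integration by parts gives
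\[
\EE[2Z_r^\top\nabla f(\fT)Z_r]=\EE[2\tr\{\Sigma_r\nabla f(\fT)\}+\mathcal B_{\Sigma_r}(\fT,Z_r)].
\]
Sum over $r$, and use $\alpha\Sigma=\sum_r\Sigma_r$ and \eqref{stein}:
\[
\EE[h(\fT)]-\EE[h(\fW)]=\sum_{r=1}^n\EE[\mathcal B_{\Sigma-\Sigma_r}(\fT,Z_r)].
\]
Now \eqref{B1} proves \eqref{satt1}. For \eqref{satt2}, use \eqref{B2}, the Cauchy--Schwarz inequality and the identity $\sum_r|\fT^{-1/2}Z_r|^2=d$. This gives the bound for all $h$ with $\cM_1(h)\leq1$. By \eqref{mollify}, every $1$-Lipschitz function is a uniform limit of such functions, which completes the proof.

\end{document}
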